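\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\li}{li}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[Fixed points, values and collisions of $x^x$]{Fixed points, values and collisions\\ of the map $x\mapsto x^x$ modulo a prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\psi_p(x)=x^x \bmod p$ for $1\le x\le p-1$. We prove that at most
$N(\log N)^{-2}\exp((1/\log 2+o(1))\log_3N\log_4N)$
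primes $p\le N$ have no fixed point of $\psi_p$ other than $1$. This is the size predicted by Kurlberg, Luca and Shparlinski. The previous bound was $\pi(N)/(\log_3N)^{1-1/e+o(1)}$. The proof uses the recent zero-free half-plane for Dedekind zeta functions; with classical input alone it gives $\pi(N)/(\log_2N)^{1-o(1)}$.

Without any such input, we show that $\psi_p$ takes at least $p^{0.5969}$ values for every large $p$. This is the first improvement of the exponent $1/2$ obtained by Crocker in 1969. The arithmetic Kakeya conjecture would give the optimal exponent $1$. We also lower the exponent in the bound for the number of collisions of $\psi_p$ from $23/12$ to $3/2$.
\end{abstract}

\maketitle

\section{Introduction}

For a prime $p$, the self-power map $\psi_p$ sends an integer $x\in[1,p-1]$ to the residue of $x^x$ modulo $p$. We study its fixed points, its image and its fibres. Throughout, $\log$ is the natural logarithm, $\log_k$ is its $k$-th iterate, and $\tau,\omega,\varphi,\mu$ are the usual arithmetic functions.

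\subsection{Fixed points}
Let $F(p)$ be the number of fixed points of $\psi_p$. The point $1$ is always fixed. Put
\[
\cA(N)=\{p\le N: F(p)=1\}.
\]
Kurlberg, Luca and Shparlinski \cite{KLS} proved that $\#\cA(N)\le \pi(N)/(\log_3N)^{\vartheta+o(1)}$ with $\vartheta=0.4231\ldots$. The best previous result, due to Felix and Kurlberg \cite{FK}, has $\vartheta=1-1/e$.

The truth is expected to be much smaller. A heuristic in \cite{KLS} predicts
\begin{equation}\label{eq:KLS}
\#\cA(N)\ge \frac{N}{(\log N)^2}\exp\Bigl(\Bigl(\frac1{\log 2}+o(1)\Bigr)\log_3N\log_4N\Bigr),
\end{equation}
and the authors state their belief that this is close to the true order of magnitude. They also predict that $\sum_{p\le N}F(p)\sim N$. The models of \cite{FH,KLS} suggest that $F(p)$ is usually about $\sum_{d\mid p-1}\varphi(d)/d$, which is $(\log p)^{\log 2+o(1)}$ for almost all $p$.

We prove the upper bound matching \eqref{eq:KLS}, including the constant $1/\log 2$. We use the following quasi-Riemann hypothesis.

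\begin{quote}
\textbf{(QRH)} There is a constant $\delta\in(0,1/2]$ such that no Dedekind zeta function has a zero with real part greater than $1-\delta$.
\end{quote}

Building on \cite{O1,O2}, proofs of (QRH) were given in 2026 by Cureton and Thorner \cite[Theorem 1.1]{CT} with $\delta=1/32$, and by Liu \cite[Main theorem]{Liu} with $\delta=1/8$. Since these are recent preprints, we keep the dependence on them explicit. It is confined to parts (a)--(c) of the next theorem.

\begin{theorem}\label{thm:fixed}
With \textup{(QRH)} as input, the following hold as $N\to\infty$.
\begin{enumerate}
\item[(a)] $\displaystyle \#\cA(N)\le \frac{N}{(\log N)^2}\exp\Bigl(\frac{\log_3N\,\log_4N}{\log 2}+O(\log_3N)\Bigr)$.
\item[(b)] For each $\eps>0$, all but $o(\pi(N))$ primes $p\le N$ satisfy $F(p)\ge(\log p)^{\log 2-\eps}$.
\item[(c)] $\sum_{p\le N}F(p)\gg N$.
\end{enumerate}
Without \textup{(QRH)}, we have
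\begin{enumerate}
\item[(d)] $\#\cA(N)\le \pi(N)/(\log_2N)^{1-o(1)}$.
\end{enumerate}
\end{theorem}

If $p\equiv3\pmod 8$ and $(p-1)/2$ is prime, then $F(p)=1$ \cite{KLS}. So the exponent $2$ in (a) is also optimal under the Hardy--Littlewood conjecture.

The arguments of \cite{KLS,FK} use only prime divisors $q$ of $p-1$, and fields whose degree is exponential in $q$. Even under the generalized Riemann hypothesis, this saves only a power of $\log_2N$. We use composite divisors as well, so that $k$ prime factors of $p-1$ give about $2^k$ nearly independent chances of a fixed point. We detect these with a majorant involving only fields of small degree.

\subsection{Values}
Let $V(p)$ be the number of distinct values of $\psi_p$. Crocker \cite{Cr} proved in 1969 that $V(p)\ge\lfloor\sqrt{(p-1)/2}\rfloor$, and Somer \cite{So} proved that $V(p)\le 3p/4+p^{1/2+o(1)}$. To our knowledge the exponent $1/2$ has not been improved. In August 2026 Hu \cite{Hu} passed the analogous barrier for factorials, and noted that no analogue of that incidence argument was known for $x^x$.

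We connect $V(p)$ with the Kakeya problem. For $r\in\Q$ put $\pi_r(x,y)=x+ry$, and put $\pi_\infty(x,y)=y$. Let $\kappa$ be the infimum of the numbers $\alpha$ for which there are a finite set $R\subset(\Q\cup\{\infty\})\setminus\{-1\}$ and a constant $C$ such that
\begin{equation}\label{eq:SD}
|\pi_{-1}(G)|\le C\max_{r\in R}|\pi_r(G)|^{\alpha}\qquad\text{for all finite }G\subset\Z^2 .
\end{equation}
Katz and Tao \cite{KT} proved that $\kappa\le1.67513\ldots$, the largest root of $\alpha^3-4\alpha+2$; see \cite{GR,Tao} for this formulation. The arithmetic Kakeya conjecture asserts that $\kappa=1$.

\begin{theorem}\label{thm:values}
As $p\to\infty$ through all primes, $V(p)\ge p^{1/\kappa-o(1)}$. In particular,
\[
V(p)\ge p^{0.5969}
\]
for every sufficiently large prime $p$. The arithmetic Kakeya conjecture implies $V(p)=p^{1-o(1)}$.
\end{theorem}

\subsection{Fibres and collisions}
Let $M(p)$ be the number of pairs $(x,y)$ with $\psi_p(x)=\psi_p(y)$. Balog, Broughan and Shparlinski \cite{BBS} proved that $M(p)\le p^{48/25+o(1)}$, and Cilleruelo and Garaev \cite{CG} improved the exponent to $23/12$. For single fibres, \cite{BBS} gives $|\psi_p^{-1}(a)|\le p^{12/13+o(1)}$ uniformly in $a$, with exponent $11/12$ when $a$ has order $p^{1-o(1)}$. Both papers give stronger bounds for $a$ of small order.

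\begin{theorem}\label{thm:fibres}
Let $s$ be the largest integer with $s^2\mid p-1$. Uniformly for $W\subset\F_p^\times$,
\begin{equation}\label{eq:preimage}
|\psi_p^{-1}(W)|\le\bigl((p|W|)^{2/3}+(ps|W|)^{1/2}\bigr)p^{o(1)} .
\end{equation}
Consequently, as $p\to\infty$ through all primes,
\[
M(p)\le p^{3/2+o(1)}\qquad\text{and}\qquad \max_a|\psi_p^{-1}(a)|\le p^{3/4+o(1)}.
\]
If $s\le p^{1/3}$, the exponent $3/4$ can be replaced by $2/3$.
\end{theorem}

The three proofs are independent of each other. We do not prove the lower bound \eqref{eq:KLS}, or even that $F(p)=1$ infinitely often.

\section{Fixed points}

\subsection{The analytic input}
For a Galois number field $K$, let $n_K$ be its degree and $\Delta_K$ the absolute value of its discriminant. Let $\pi_K(N)$ count the primes $p\le N$ that split completely in $K$.

Call a function $T=T(N)\to\infty$ \emph{admissible} if, for all large $N$,
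\begin{equation}\label{eq:adm}
\Bigl|\pi_K(N)-\frac{\li N}{n_K}\Bigr|\le\frac{\li N}{T}
\end{equation}
for every Galois $K/\Q$ such that $n_K\le T$ and the product of the primes ramified in $K$ is at most $T$.

\begin{lemma}\label{lem:adm}
The function $T=(\log N)^{1/4}$ is admissible. Given \textup{(QRH)}, so is $T=N^{\delta/5}$.
\end{lemma}

\begin{proof}
For Galois $K$, the root discriminant $\Delta_K^{1/n_K}$ is at most $n_K$ times the product of the ramified primes \cite[Proposition 6]{Se}. So the fields in question have $\Delta_K^{1/n_K}\le T^2$ and $\log\Delta_K\le2T\log T$.

The theorem of Lagarias and Odlyzko \cite{LO}, with Stark's bound for the exceptional zero, says the following (see \cite[Lemma 2]{KLS}). If $\log N\ge10n_K(\log\Delta_K)^2$, then the left side of \eqref{eq:adm} is
\[
\ll N\exp\Bigl(-\frac{c\log N}{\max(\Delta_K^{1/n_K},\log\Delta_K)}\Bigr)+N\exp\Bigl(-c\sqrt{\frac{\log N}{n_K}}\Bigr),
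\]
where $c>0$ is absolute. For $T=(\log N)^{1/4}$ the hypothesis holds, and the bound is $\ll N\exp(-c(\log N)^{3/8})$. This proves the first claim.

Given (QRH), all nontrivial zeros of $\zeta_K$ have real part in $[\delta,1-\delta]$. There are $O(\log\Delta_K+n_K\log(|t|+2))$ of them with imaginary part in $[t,t+1]$. The explicit formula of \cite{LO}, truncated at height $N$, therefore bounds the left side of \eqref{eq:adm} by
\[
O_\delta\bigl(N^{1-\delta/2}(\log\Delta_K+n_K)\bigr).
\]
(See also \cite[Theorem 1.1]{FSW} for the Chebotarev theorem under (QRH).) For $T=N^{\delta/5}$ this is $o(\li N/T)$.
\end{proof}

Theorem \ref{thm:fixed} follows at once from Lemma \ref{lem:adm} and the next result.

\begin{proposition}\label{prop:main}
Let $T$ be admissible and put $L=\log\log T$. Then, as $N\to\infty$:
\begin{enumerate}
\item[(a)] $\displaystyle\#\cA(N)\le\frac{\pi(N)}{\log T}\exp\Bigl(\frac{\log L\,\log\log L}{\log2}+O(\log L)\Bigr)$;
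\item[(b)] for each $\eps>0$, all but $o(\pi(N))$ primes $p\le N$ have $F(p)\ge(\log T)^{\log2-\eps}$;
\item[(c)] $\sum_{p\le N}F(p)\gg\pi(N)\log T$.
\end{enumerate}
\end{proposition}

The rest of this section proves the proposition. We assume throughout that $N$ is large.

\subsection{Power residues and a random model}
Let $m$ be odd and squarefree. A \emph{pair for $m$} is a pair of integers $(a,d)$ with $d\mid m$, $1\le a<d$ and $\gcd(a,d)=1$. For a prime $p\equiv1\pmod m$, put $I_{a,d}(p)=1$ if $a/d$ is a $d$-th power modulo $p$, and $I_{a,d}(p)=0$ otherwise.

The integer $x=p-a(p-1)/d$ lies in $[2,p-1]$ and satisfies
\[
x\equiv a/d\pmod p,\qquad x-1=(d-a)\frac{p-1}{d}.
\]
So $I_{a,d}(p)=1$ implies $x^{x-1}\equiv1\pmod p$. For prime $d$ this observation is from \cite{KLS}. Different pairs give different fractions $a/d$, and hence different $x$. Therefore
\begin{equation}\label{eq:F}
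F(p)\ge1+\sum_{(a,d)}I_{a,d}(p).
\end{equation}

We compare the $I_{a,d}(p)$ with random variables. For all primes $q\mid m$ and $\ell\le m$, choose $\xi_{q,\ell}\in\F_q$ uniformly and independently. Let $I_{a,d}$ be the indicator of the event
\[
\sum_\ell v_\ell(a/d)\,\xi_{q,\ell}=0\quad\text{for every prime }q\mid d,
\]
where $v_\ell$ is the $\ell$-adic valuation. For a set $S$ of pairs, write $I_S=\prod_{(a,d)\in S}I_{a,d}$ and $P(S)=\E I_S$. Define $I_S(p)$ in the same way.

Let $r_q(S)$ be the rank over $\F_q$ of the vectors $(v_\ell(a/d))_\ell$ with $(a,d)\in S$ and $q\mid d$. Then
\begin{equation}\label{eq:P}
P(S)=\prod_{q\mid m}q^{-r_q(S)}\ge\prod_{(a,d)\in S}\frac1d .
\end{equation}

\begin{lemma}\label{lem:kummer}
Let $S$ be a set of pairs for $m$, and let $h$ be odd with $hm^{|S|+1}\le T$. Then
\[
\Biggl|\sum_{\substack{p\le N\\ mh\mid p-1}}I_S(p)-\frac{P(S)}{\varphi(mh)}\li N\Biggr|\le\frac{\li N}{T}.
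\]
\end{lemma}

\begin{proof}
Let $K_0$ be the field of $mh$-th roots of unity, and let $K=K_0((a/d)^{1/d}:(a,d)\in S)$. This is Galois over $\Q$. A prime $p\equiv1\pmod{mh}$ exceeds every $a$ and $d$ in $S$, and it splits completely in $K$ exactly when $I_S(p)=1$. No other prime splits completely in $K_0$. So the sum equals $\pi_K(N)$.

Since each $d$ is squarefree, $K$ is the compositum of the fields
\[
K_q=K_0\bigl((a/d)^{1/q}:(a,d)\in S,\ q\mid d\bigr),\qquad q\mid m.
\]
A positive rational number $b$ that is not a $q$-th power in $\Q$ is not one in $K_0$. Otherwise the abelian field $K_0$ would contain $\Q(b^{1/q})$, which is not normal because $q$ is odd. Kummer theory now gives $[K_q:K_0]=q^{r_q(S)}$. These degrees are pairwise coprime, so
\[
n_K=\varphi(mh)/P(S)\le hm^{|S|+1}\le T.
\]
Every ramified prime divides $mh\prod_{(a,d)\in S}a$, which is at most $T$. Now apply \eqref{eq:adm}.
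\end{proof}

\subsection{Sieving}
Let $\cQ$ be the set of primes in $(z,y]$, where
\[
z=\exp(L^6),\qquad y=T^{1/L^3}.
\]
By Mertens' theorem,
\begin{equation}\label{eq:sigma}
\sigma:=\sum_{q\in\cQ}\frac1{q-1}=L-9\log L+o(1),\qquad\text{so}\quad e^{-\sigma}\asymp\frac{L^9}{\log T}.
\end{equation}
Let $\cM_k$ be the set of products of $k$ distinct primes of $\cQ$, with $\cM_0=\{1\}$. Then
\begin{equation}\label{eq:Mk}
\sum_{m\in\cM_k}\frac1{\varphi(m)}\le\frac{\sigma^k}{k!}.
\end{equation}
We shall only use $k\le4L$. All the integers $m$ that occur are then at most $y^{4L}=T^{o(1)}$, so there are only $T^{o(1)}$ of them. Let $m(p)$ be the product of the primes of $\cQ$ that divide $p-1$.

A \emph{test function for $m$} is a real linear combination $\Phi=\sum_Sc_SI_S$ with these properties:
\begin{itemize}
\item $\Phi\ge0$ whenever the variables $I_{a,d}$ take values in $\{0,1\}$;
\item $\sum_S|c_S|\le T^{1/10}$;
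\item $m^{|S|+1}\le T^{1/10}$ whenever $c_S\ne0$.
\end{itemize}
We write $\Phi(p)=\sum_Sc_SI_S(p)$.

\begin{lemma}\label{lem:sieve}
Let $m\in\cM_k$ with $k\le4L$, and let $\Phi$ be a test function for $m$. Then
\begin{align}
\sum_{p\le N,\ m\mid p-1}\Phi(p)&\ll\Bigl(\frac{\E\Phi}{\varphi(m)}+T^{-4/5}\Bigr)\li N,\label{eq:unsieved}\\
\sum_{p\le N,\ m(p)=m}\Phi(p)&\ll\Bigl(e^{-\sigma}\frac{\E\Phi}{\varphi(m)}+T^{-4/5}\Bigr)\li N.\label{eq:sieved}
\end{align}
\end{lemma}

\begin{proof}
The first bound follows from Lemma \ref{lem:kummer} with $h=1$.

For the second we use Brun's pure sieve. Put $J=\lceil5L\rceil$. Let $h$ run over the products of at most $2J$ distinct primes of $\cQ$ not dividing $m$, so that $h\le y^{2J}\le T^{1/10}$. For $p\equiv1\pmod m$, the indicator of $m(p)=m$ is at most $\sum_{h\mid p-1}\mu(h)$. Since $\Phi(p)\ge0$, Lemma \ref{lem:kummer} bounds the left side of \eqref{eq:sieved} by
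\[
\Bigl(\frac{\E\Phi}{\varphi(m)}\sum_h\frac{\mu(h)}{\varphi(h)}+T^{-4/5}\Bigr)\li N.
\]
By the Bonferroni inequalities,
\[
\sum_h\frac{\mu(h)}{\varphi(h)}\le\prod_{q\in\cQ,\ q\nmid m}\Bigl(1-\frac1{q-1}\Bigr)+\frac{\sigma^{2J+1}}{(2J+1)!}\le e^{-\sigma+2k/z}+(e/10)^{10L}\ll e^{-\sigma}.\qedhere
\]
\end{proof}

\subsection{Many nearly independent events}
Fix $m\in\cM_k$ with $1\le k\le4L$. All estimates below are uniform in $m$.

Half of the divisors of $m$ exceed $\sqrt m$. The three intervals $[D^{3/4},D]$ with $D\in\{m,m^{3/4},m^{9/16}\}$ cover $[\sqrt m,m]$. So for one of these values of $D$, the set
\[
\cD=\{d\mid m: D^{3/4}\le d\le D\}
\]
has $|\cD|\ge2^k/6$. Note that $D>z^{1/2}$.

Call a prime $\ell$ a \emph{pivot} if $\ell\nmid m$ and $D^{1/2}<\ell\le D^{2/3}$. For $d\in\cD$, let $A_d$ be the set of squarefree positive integers $a<d$ that are coprime to $m$, are divisible by a pivot, and satisfy $\tau(a)\le e^{2L}$. Each such $a$ is divisible by exactly one pivot, since $a<D$. In this subsection we use only pairs $(a,d)$ with $d\in\cD$ and $a\in A_d$. Put
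\[
Y_d=\sum_{a\in A_d}I_{a,d},\qquad \nu_d=\frac{|A_d|}{d}.
\]

\begin{lemma}\label{lem:pairs}
These pairs have the following properties.
\begin{enumerate}
\item[(i)] $1/6\le\nu_d\le1$ for all $d\in\cD$.
\item[(ii)] If $a$ has a prime factor dividing no $a'$ with $(a',d')\in S$, then $P(S\cup\{(a,d)\})=P(S)/d$.
\item[(iii)] $\E I_{a,d}=1/d$, and the variables $I_{a,d}$ are pairwise independent.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix a pivot $\ell$ and put $X=d/\ell$, so that $D^{1/12}\le X<\ell$. There are $(6/\pi^2+o(1))X$ squarefree integers $b<X$. At most $kX/z=o(X)$ of them share a factor with $m$. The number with $\tau(b)>e^{2L}/2$ is $\ll e^{-2L}X\log X=o(X)$, because $\log X\le\log T=e^L$. The remaining $b$ are exactly those with $\ell b\in A_d$. The sum of $1/\ell$ over all pivots is $\log(4/3)+o(1)$. Hence
\[
\nu_d=\frac6{\pi^2}\log\frac43+o(1)=0.1748\ldots+o(1).
\]

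(ii) Let $\ell$ be such a prime factor. It does not divide $m$, so the variables $\xi_{q,\ell}$ do not occur in $I_S$. They occur with coefficient $1$ in the equations defining $I_{a,d}$. Conditionally on all the other variables, $I_{a,d}=1$ therefore has probability $1/d$.

(iii) By (ii), we have $\E I_{a,d}=1/d$, and two variables with different pivots are independent. Consider distinct pairs $(a,d)$ and $(a',d')$ with the same pivot. The valuation vectors of $a/d$ and $a'/d'$ are distinct and have entries in $\{0,\pm1\}$, so they remain distinct modulo every $q\mid m$. Both have entry $1$ at the pivot, so they are linearly independent modulo $q$. By \eqref{eq:P}, the joint probability is $1/(dd')$.
\end{proof}

The next lemma is the main step. It gives a majorant for the absence of nontrivial fixed points whose mean is doubly exponentially small in $k$.

\begin{lemma}\label{lem:majorant}
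Let $m\in\cM_k$ with $2^k\le L^2$. There is a test function $\Phi_m$ for $m$ such that $\Phi_m(p)=1$ whenever $m\mid p-1$ and $F(p)=1$, and
\[
\E\Phi_m\le2\exp(-2^k/72).
\]
\end{lemma}

\begin{proof}
For $k=0$ take $\Phi_1=1$. For $k\ge1$ take
\[
\Phi_m=\prod_{d\in\cD}\Bigl(1-Y_d+\binom{Y_d}{2}\Bigr)=\sum_S(-1)^{|S|}I_S ,
\]
where $S$ runs over the sets containing at most two pairs for each $d\in\cD$. Each factor equals $(Y_d-1)(Y_d-2)/2$, so $\Phi_m\ge0$. If $F(p)=1$, then every $Y_d(p)$ vanishes by \eqref{eq:F}, and $\Phi_m(p)=1$.

Every $S$ in the sum has $|S|\le2|\cD|\le2L^2$, and there are at most $m^{2|\cD|}$ such sets. Also
\[
m^{2L^2+1}\le y^{k(2L^2+1)}=T^{O((\log L)/L)}=T^{o(1)}.
\]
So $\Phi_m$ is a test function.

Call $S$ \emph{bad} if two of its pairs have the same pivot. If $S$ is not bad, then $P(S)=\prod_{(a,d)\in S}1/d$ by Lemma \ref{lem:pairs}(ii). If $S$ is bad, then by \eqref{eq:P} these two quantities differ by at most $P(S)$. Therefore
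\begin{equation}\label{eq:EPhi}
\E\Phi_m\le\prod_{d\in\cD}\Bigl(1-\nu_d+\binom{|A_d|}{2}\frac1{d^2}\Bigr)+\sum_{S\text{ bad}}P(S).
\end{equation}
By Lemma \ref{lem:pairs}(i), each factor in the product lies between $0$ and $1-\nu_d/2\le11/12$. So the product is at most $\exp(-|\cD|/12)\le\exp(-2^k/72)$.

To bound the last sum, list each bad $S$ as a sequence $(a_1,d_1),\dots,(a_t,d_t)$ of distinct pairs whose first two terms have the same pivot. Let $\Sigma_t$ be the sum of $P$ over all such sequences of length $t$. By pairwise independence,
\[
\Sigma_2\le\sum_{d_1,d_2\in\cD}\ \sum_{\ell>D^{1/2}}\frac{d_1}{\ell}\cdot\frac{d_2}{\ell}\cdot\frac1{d_1d_2}\ll L^4z^{-1/4}.
\]
Now extend a sequence of length $t<2L^2$ by a pair $(a,d)$, with $d$ fixed. There are two cases.
\begin{itemize}
\item Suppose that $a\nmid a_1\cdots a_t$. As $a$ is squarefree, Lemma \ref{lem:pairs}(ii) applies, and $P$ is divided by $d$. There are at most $d$ such $a$.
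\item Suppose that $a\mid a_1\cdots a_t$. Then $P$ does not increase, and there are at most $\tau(a_1)\cdots\tau(a_t)\le e^{4L^3}$ such $a$.
\end{itemize}
Summing over $d\in\cD$ gives $\Sigma_{t+1}\le L^2(1+e^{4L^3})\Sigma_t$. Hence
\[
\sum_{S\text{ bad}}P(S)\le\sum_{2\le t\le2L^2}\Sigma_t\le z^{-1/4}\exp(O(L^5))\le\exp(-L^6/5)\le\exp(-2^k/72).
\]
Inserting this into \eqref{eq:EPhi} finishes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}
(a) Define the integer $k_0$ by $L^2/2<2^{k_0}\le L^2$. Let $p\in\cA(N)$. Either $m(p)\in\cM_k$ for some $k<k_0$, or $p-1$ is divisible by some $m\in\cM_{k_0}$. We count the primes of the first kind with \eqref{eq:sieved} and those of the second kind with \eqref{eq:unsieved}, taking $\Phi=\Phi_m$ in both cases. By \eqref{eq:Mk} and Lemma \ref{lem:majorant},
\[
\frac{\#\cA(N)}{\li N}\ll e^{-\sigma}\sum_{k<k_0}\frac{L^k}{k!}e^{-2^k/72}+L^{k_0}e^{-L^2/144}+T^{-1/2}.
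\]
The last two terms are $O(e^{-L})=O(1/\log T)$. As a function of a real variable $k$, the expression $k\log L-2^k/72$ is largest when $2^k=72\log L/\log2$. Thus, for every $k$,
\[
L^ke^{-2^k/72}\le\exp\Bigl(\frac{\log L\,\log\log L}{\log2}+O(\log L)\Bigr).
\]
Since $\sum_k1/k!$ converges, (a) follows from \eqref{eq:sigma}.

\smallskip
(b) We may assume that $\eps<1$. Put $k_1=\lceil3L\rceil$, and first take $\Phi=1$. By \eqref{eq:unsieved}, the proportion of primes $p\le N$ with $\omega(m(p))\ge k_1$ is
\[
\ll\sigma^{k_1}/k_1!+T^{-1/2}\le(e/3)^{3L}+T^{-1/2}=o(1).
\]
By \eqref{eq:sieved}, the proportion with $\omega(m(p))<(1-\eps)L$ is
\[
\ll e^{-\sigma}\sum_{k<(1-\eps)L}\frac{\sigma^k}{k!}+T^{-1/2}=o(1),
\]
since this is a lower tail of a Poisson distribution with mean $\sigma\sim L$.

Now let $m\in\cM_k$ with $1\le k<k_1$, and put $Y=\sum_{d\in\cD}Y_d$. By Lemma \ref{lem:pairs}, $Y$ has mean $\nu\ge2^k/36$ and variance at most $\nu$. The function $\Phi=4(Y/\nu-1)^2$ has degree $2$, and the absolute values of its coefficients sum to $O(m^4)$. So it is a test function, and $\E\Phi\le144\cdot2^{-k}$. If $m(p)=m$ and $F(p)\le2^k/72$, then $\Phi(p)\ge1$ by \eqref{eq:F}. Summing \eqref{eq:sieved} over $m$ and $k$, the proportion of such primes is
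\[
\ll e^{-\sigma}\sum_k\frac{(\sigma/2)^k}{k!}+T^{-1/2}=o(1).
\]
All remaining primes have $F(p)>2^{(1-\eps)L}/72\ge(\log T)^{\log2-\eps}$.

\smallskip
(c) Let $d$ run over the odd squarefree integers in $[3,T^{1/3}]$. For each of the $\varphi(d)$ pairs $(a,d)$, apply Lemma \ref{lem:kummer} with $m=d$ and $h=1$. Distinct fractions $a/d$ give distinct fixed points, so \eqref{eq:P} yields
\[
\sum_{p\le N}F(p)\ge\li N\sum_d\Bigl(\frac1d-\frac{\varphi(d)}T\Bigr)\gg\pi(N)\log T .
\]
This completes the proofs of Proposition \ref{prop:main} and Theorem \ref{thm:fixed}. \qed

\section{Values}

From now on $n=p-1$. Fix a primitive root modulo $p$, and let $\ind\colon\F_p^\times\to\Z/n\Z$ be the discrete logarithm. Then $\ind\psi_p(x)=x\ind x$.

The proof of Theorem \ref{thm:values} rests on the identity
\begin{equation}\label{eq:key}
\ind\psi_p(u^ix)=u^i\bigl(x\ind x+i\,x\ind u\bigr),
\end{equation}
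valid for positive integers $u,x$ and $i\ge0$ with $u^ix<p$. Up to the factors $u^i$, the map $\ind\psi_p$ thus turns a geometric progression into an arithmetic progression. Its common difference $x\ind u$ varies with $x$, which is the situation of the arithmetic Kakeya problem.

We first transfer \eqref{eq:SD} to progressions in cyclic groups, following Green and Ruzsa \cite{GR}.

\begin{lemma}\label{lem:kakeya}
For every $\alpha>\kappa$ there are an integer $k$ and a constant $C'$ with the following property. Suppose that $A,E\subset\Z/n\Z$, and that for each $h\in E$ the set $A$ contains a progression $\{b_h+ih:0\le i<k\}$. Then $|E|\le C'|A|^\alpha$. Both $k$ and $C'$ are independent of $n$.
\end{lemma}

\begin{proof}
Choose $R$ and $C$ as in \eqref{eq:SD}. Put $\theta_r=r/(1+r)$ for rational $r$, and $\theta_\infty=1$. Choose a positive integer $Q$ with $Q\theta_r\in\Z$ for all $r\in R$. Let $i_0=\max_{r\in R}|Q\theta_r|$ and $k=2i_0+1$.

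Represent $h$ and $b_h$ by integers in $[0,n)$. The integers $b_h+ih$ with $0\le i<k$ then lie in the set $\tilde A$ of integers in $[0,kn)$ whose residue is in $A$. We have $|\tilde A|=k|A|$. Let
\[
G=\{(b_h+i_0h,\ b_h+(i_0+Q)h):h\in E\}\subset\Z^2 .
\]
The projection $\pi_{-1}$ sends the point indexed by $h$ to $-Qh$, so $|\pi_{-1}(G)|=|E|$. For $r\in R$, the projection $\pi_r$ sends it to a fixed nonzero multiple of $b_h+(i_0+Q\theta_r)h$, which lies in $\tilde A$. So $|\pi_r(G)|\le k|A|$, and \eqref{eq:SD} gives the lemma with $C'=Ck^\alpha$.
\end{proof}

We also need a small integer of large order. The following product argument is standard.

\begin{lemma}\label{lem:order}
Fix $\eps>0$ and an integer $t\ge1$. For every large prime $p$, some positive integer $u<p^{1/t}$ has multiplicative order at least $p^{1-\eps}$ modulo $p$.
\end{lemma}

\begin{proof}
Suppose that a subgroup $\Gamma\subset\F_p^\times$ contains $X$ positive integers below $p^{1/t}$. The products of $t$ such integers are less than $p$ and lie in $\Gamma$. By the divisor bound, each product arises in at most $p^{o(1)}$ ways. Hence $X^t\le|\Gamma|p^{o(1)}$.

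There are only $\tau(n)=p^{o(1)}$ subgroups. So at most $p^{(1-\eps)/t+o(1)}$ positive integers below $p^{1/t}$ have order less than $p^{1-\eps}$. For large $p$ this is not all of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:values}]
Fix $\alpha>\kappa$ and $0<\eps<1$, and take $k$ and $C'$ from Lemma \ref{lem:kakeya}. Lemma \ref{lem:order} with $t=\lceil k/\eps\rceil$ gives a positive integer $u$ of order at least $p^{1-\eps}$ with $u^k<p^\eps$.

Let $\mathcal V=\{x\ind x:1\le x<p\}\subset\Z/n\Z$, so that $|\mathcal V|=V(p)$. Put
\[
A=\bigcup_{0\le i<k}\{w\in\Z/n\Z:u^iw\in\mathcal V\}.
\]
Multiplication by $u^i$ on $\Z/n\Z$ has a kernel of size $\gcd(u^i,n)\le p^\eps$. Hence $|A|\le kp^\eps V(p)$.

Let $1\le x<p^{1-\eps}$. Then $u^ix<p$ for $0\le i<k$. By \eqref{eq:key}, the set $A$ contains the progression
\[
\{x\ind x+i\,x\ind u:0\le i<k\}.
\]
The common differences $x\ind u$ are distinct for distinct $x$, because $\ind u$ has additive order at least $p^{1-\eps}$. Lemma \ref{lem:kakeya} now gives
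\[
p^{1-\eps}-1\le C'\bigl(kp^\eps V(p)\bigr)^\alpha .
\]
Since $\eps$ and $\alpha-\kappa$ can be arbitrarily small, $V(p)\ge p^{1/\kappa-o(1)}$. Finally, the Katz--Tao theorem gives $1/\kappa>1/1.67514>0.5969$.
\end{proof}

\section{Fibres and collisions}

We keep the notation $n=p-1$ and $\ind$, and let $s$ be the largest integer with $s^2\mid n$. The idea is as follows. A large subset of $[1,p-1]$ contains many pairs $x,x'$ with $bx'-ax=jp$ for small integers $a,b,j$. Such a relation can be read both modulo $p$ and modulo $p-1$. Once $\psi_p(x)$ and $\psi_p(x')$ are given, the two readings combine into a quadratic congruence that almost determines $x$.

\begin{lemma}\label{lem:quadratic}
The roots of a monic quadratic polynomial modulo $n$ lie in at most $2^{\omega(n)}$ residue classes modulo $n/s$.
\end{lemma}

\begin{proof}
Let $\ell^v$ be a prime power exactly dividing $n$. If the polynomial has a root $U_0$, then it factors as $(U-U_0)(U-U_1)$ modulo $\ell^v$. Every root is then congruent to $U_0$ or $U_1$ modulo $\ell^{\lceil v/2\rceil}$. This is the exact power of $\ell$ dividing $n/s$, so the Chinese remainder theorem finishes the proof.
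\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fibres}]
Put $\Delta=\max_{v\le p^2}\tau(v)=p^{o(1)}$. For a divisor $e$ of $n$, let
\[
B_0=\{x\in\psi_p^{-1}(W):\gcd(\ind x,n)=e\}.
\]
There are at most $\Delta$ choices of $e$, so it is enough to prove the bound in \eqref{eq:preimage} for each $|B_0|$. We may assume that $|B_0|>6\Delta$. Note that $B_0$ lies in the subgroup $\Gamma\subset\F_p^\times$ of index $e$.

\smallskip
\emph{Step 1: removing large equivalence classes.}
For $x,x'\in B_0$, write $x\sim x'$ if
\[
\psi_p(x)=\psi_p(x')\quad\text{and}\quad\ind x\equiv\ind x'\pmod{n/s}.
\]
Suppose that $x\sim x'$ and $x\ne x'$. Then $(x-x')\ind x\equiv0\pmod{n/s}$. So $x-x'$ is a nonzero multiple of $(n/s)/\gcd(e,n/s)$, which is at least $n/(es)$. This leaves at most $2es$ values for $x-x'$. Moreover, $x/x'$ is an $s$-th root of unity in $\F_p$ other than $1$. The difference and the ratio together determine $x$ and $x'$. Hence there are at most $2es^2$ such ordered pairs.

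By Markov's inequality, at least half of the elements of $B_0$ lie in equivalence classes of size at most
\[
J=1+\frac{4es^2}{|B_0|}.
\]
Let $B$ be the set of these elements.

\smallskip
\emph{Step 2: few pairs satisfy a given relation.}
Fix integers $1\le a,b<p$ and $j\ne0$. We claim that
\begin{equation}\label{eq:line}
\#\{(x,x')\in B^2:bx'-ax=jp\}\le\Delta\gcd(j,n)\,|W|^2J .
\end{equation}
There are at most $|W|^2$ choices for the elements $c=x\ind x$ and $c'=x'\ind x'$ of $\Z/n\Z$. Fix them, and put $\lambda=\ind a-\ind b$ and $Y=\ind x$.

Reading the relation modulo $p$ gives $\ind x'=Y+\lambda$. Reading it modulo $n$ gives $bx'\equiv ax+j$. Thus $bc'=(ax+j)(Y+\lambda)$ in $\Z/n\Z$. Since $xY=c$, we obtain
\[
jY+a\lambda x=bc'-ac-j\lambda,\qquad (jY)(a\lambda x)=aj\lambda c .
\]
So $jY$ is a root modulo $n$ of the fixed polynomial
\[
U^2-(bc'-ac-j\lambda)U+aj\lambda c .
\]
By Lemma \ref{lem:quadratic}, $Y$ lies in at most $2^{\omega(n)}\gcd(j,n)\le\Delta\gcd(j,n)$ classes modulo $n/s$. Each such class, together with $c$, determines the equivalence class of $x$. That leaves at most $J$ choices for $x$, and $x$ determines $x'$. This proves \eqref{eq:line}.

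\smallskip
\emph{Step 3: many pairs satisfy some small relation.}
Put $H=\lceil2\Delta p/|B|\rceil$. Since $3\Delta<|B|<p$, we have $H\le3\Delta p/|B|<p$. Some coset of $\Gamma$ contains a set $\mathcal U$ of at least $H/e$ integers from $[1,H]$. Let $Z$ be the number of solutions of
\[
ax\equiv bx'\pmod p,\qquad a,b\in\mathcal U,\quad x,x'\in B.
\]
All the products $ax$ lie in a single coset of $\Gamma$, which has fewer than $p/e$ elements. By the Cauchy--Schwarz inequality,
\[
Z\ge\frac{e|\mathcal U|^2|B|^2}{p}\ge2\Delta|\mathcal U||B| .
\]
At most $\Delta|\mathcal U||B|$ of the solutions have $ax=bx'$ as integers. So at least half of them have $bx'-ax=jp$ with $0<|j|<H$. Using \eqref{eq:line} and $\sum_{0<|j|<H}\gcd(j,n)\le2H\tau(n)$, we get
\[
\frac{e|\mathcal U|^2|B|^2}{2p}\le|\mathcal U|^2\cdot2H\Delta^2|W|^2J .
\]
Hence $|B|^3\le12\Delta^3p^2|W|^2J/e$. As $|B|\ge|B_0|/2$, it follows that
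\[
|B_0|^3\ll\Delta^3p^2|W|^2\Bigl(1+\frac{s^2}{|B_0|}\Bigr).
\]
Therefore $|B_0|\ll\Delta\bigl((p|W|)^{2/3}+(ps|W|)^{1/2}\bigr)$, which proves \eqref{eq:preimage}.

\smallskip
\emph{Step 4: the consequences.}
The bounds for single fibres are the case $|W|=1$, since $s<p^{1/2}$.

For the collision bound, let $f_1\ge f_2\ge\cdots$ be the sizes of the fibres. Apply \eqref{eq:preimage} and the trivial bound $p$ to the $i$ most popular values. Since $\min(p,(pi)^{2/3})\le p^{1/4}(pi)^{1/2}$ and $s<p^{1/2}$, this gives
\[
if_i\le p^{3/4+o(1)}i^{1/2}
\]
uniformly in $i$. Hence
\[
M(p)=\sum_if_i^2\le p^{3/2+o(1)}\sum_{i<p}\frac1i=p^{3/2+o(1)}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBS} A. Balog, K. A. Broughan and I. E. Shparlinski, \emph{On the number of solutions of exponential congruences}, Acta Arith. 148 (2011), 93--103.

\bibitem{CG} J. Cilleruelo and M. Z. Garaev, \emph{The congruence $x^x\equiv\lambda\pmod p$}, Proc. Amer. Math. Soc. 144 (2016), 2411--2418.

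\bibitem{Cr} R. Crocker, \emph{On residues of $n^n$}, Amer. Math. Monthly 76 (1969), 1028--1029.

\bibitem{CT} Cureton and Thorner, preprint on the quasi-Riemann hypothesis for Dedekind zeta functions, version 2 (2026); statement as quoted in \cite{Liu}.

\bibitem{FK} A. T. Felix and P. Kurlberg, \emph{On the fixed points of the map $x\mapsto x^x$ modulo a prime, II}, arXiv:1607.04948.

\bibitem{FSW} C. Frei, E. Sofos and M. Widmer, \emph{Some applications of the quasi-Riemann hypothesis to class groups and small generators of number fields}, arXiv:2610.18491.

\bibitem{FH} M. Friedrichsen and J. Holden, \emph{Statistics for fixed points of the self-power map}, Involve 12 (2019), no. 1; arXiv:1403.5548.

\bibitem{GR} B. Green and I. Z. Ruzsa, \emph{On the arithmetic Kakeya conjecture of Katz and Tao}, Period. Math. Hungar. 78 (2019), 135--151.

\bibitem{Hu} X. Hu, \emph{Factorial residues modulo a prime: beyond the square-root bound}, arXiv:2608.01781.

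\bibitem{KT} N. H. Katz and T. Tao, \emph{New bounds for Kakeya problems}, J. Anal. Math. 87 (2002), 231--263.

\bibitem{KLS} P. Kurlberg, F. Luca and I. E. Shparlinski, \emph{On the fixed points of the map $x\mapsto x^x$ modulo a prime}, Math. Res. Lett. 22 (2015), 141--168.

\bibitem{LO} J. C. Lagarias and A. M. Odlyzko, \emph{Effective versions of the Chebotarev density theorem}, in: Algebraic Number Fields (Durham, 1975), Academic Press, 1977, 409--464.

\bibitem{Liu} B. Liu, \emph{Zero-free half-planes for Hecke $L$-functions over number fields and Quasi-Riemann Hypothesis}, arXiv:2610.26835.

\bibitem{O1} OpenAI, \emph{The Quasi-Riemann Hypothesis: a zero-free half-plane $\Re s>7/8$}, preprint (2026), github.com/openai/math.

\bibitem{O2} OpenAI, \emph{Primitive roots for every admissible integer base}, preprint (2026), github.com/openai/math.

\bibitem{Se} J.-P. Serre, \emph{Quelques applications du th\'eor\`eme de densit\'e de Chebotarev}, Publ. Math. IH\'ES 54 (1981), 123--201.

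\bibitem{So} L. Somer, \emph{The residues of $n^n$ modulo $p$}, Fibonacci Quart. 19 (1981), 110--117.

\bibitem{Tao} T. Tao, \emph{Sum-difference exponents for boundedly many slopes, and rational complexity}, arXiv:2511.15135.

\end{thebibliography}

\end{document}
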